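\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\BN}{\mathsf{BN}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}

\begin{document}
\title{Picking a Model with Less Fuss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I give a short, self-contained proof of Whitmeyer's axiomatization of Berk-Nash equilibrium, with the same axioms and on the same domain. Recording one outcome many times shows that selected beliefs fit best. Drawing a second outcome shows that selected actions are optimal. A second draw also removes all disagreement about payoffs, after which a biased coin shows that every equilibrium is selected.
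\end{abstract}

\section{Keeping the books}

A baker must price her bread. She has several models of demand, and all of them may be wrong. In a Berk-Nash equilibrium \citep{esponda2016}, her prices are optimal given her belief over the models, and she believes only in models that best fit the sales at those prices. \citet[Theorem~3.1]{whitmeyer2026} shows that eight axioms and two regularity conditions single out this behavior, although none of them mentions a logarithm or an expected payoff. Why do they?

Suppose first that the baker copies each day's sales into many columns of her ledger, and that her models treat the columns as independent. If two models differ in just one column, and one of them is right about that column, the axioms tell her which to keep. By changing one column at a time, she can pass from any model to any other with lower expected log likelihood.

Suppose next that she writes a simulated sales figure beside the real one, and that her belief treats the two figures symmetrically. The axioms then allow her to be paid on either figure, or to receive the average of the two payments. Pairing good days with bad ones cuts the spread of her payoffs in half and leaves their mean alone. After enough rounds, a price with a higher mean is better for sure.

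Finally, suppose that she is paid on an independently simulated figure. Now all her models agree about which price is best, and only her belief remains to be determined. Small side bets on a coin can hold that belief at any chosen distribution over the best-fitting models.

These three observations prove Whitmeyer's result, which is Theorem~\ref{thm:main} below. The only outside theorem I use is the existence of Nash equilibrium in finite games, and only to show that Berk-Nash equilibria exist.

\section{Comparing models}\label{sec:models}

All sets of outcomes, models, and actions are finite and nonempty. An \emph{experiment} $(P,Q)$ on a set of outcomes $Z$ consists of a true distribution $P\in\Delta(Z)$ and a full-support forecast $Q_\theta\in\Delta(Z)$ for each model $\theta$ in a set $\Theta$. The true distribution need not have full support.

An experiment $(\widehat P,\widehat Q)$ on $W$ \emph{refines} $(P,Q)$ through an onto map $\rho\colon W\to Z$ if $\rho$ carries $\widehat P$ to $P$ and each $\widehat Q_\theta$ to $Q_\theta$. The refinement is \emph{neutral} if the conditional probability
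\[
\widehat Q_\theta(w)/Q_\theta(\rho(w))
\]
is independent of $\theta$ at every $w\in\supp\widehat P$.

A \emph{model-selection rule} $C$ picks a nonempty set $C(P,Q)\subseteq\Theta$ in every experiment. Here are three properties it may have.
\begin{enumerate}[label=(\roman*),noitemsep]
\item \textbf{Model-menu consistency.} If a two-element set $N\subseteq\Theta$ meets $C(P,Q)$, then $C(P,(Q_\theta)_{\theta\in N})=C(P,Q)\cap N$.
\item \textbf{Binary exact fit.} If $\Theta=\{\phi,\theta\}$ and $Q_\phi=P\ne Q_\theta$, then $\theta\notin C(P,Q)$.
\item \textbf{Irrelevant feedback.} Neutral refinements do not change the set picked by $C$.
\end{enumerate}

\begin{proposition}\label{prop:fit}
If a model-selection rule $C$ satisfies \textup{(i)--(iii)}, then
\[
C(P,Q)\subseteq\argmax_{\theta\in\Theta}\sum_zP(z)\log Q_\theta(z).
\]
\end{proposition}

This is Lemma~A.5 of \citet{whitmeyer2026}. Appendix~\ref{app:fit} proves it with the baker's ledger.

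\section{Eight axioms, one rule}\label{sec:axioms}

A \emph{problem} $E=(u,P,Q)$ has a set of actions $A$ and a set of models $\Theta$. Each action $a$ comes with an experiment $(P_a,Q_a)$ on a set $Z_a$, where $Q_a=(Q_{\theta a})_{\theta\in\Theta}$, and with payoffs $u_a\colon Z_a\to\mathbb R$. An \emph{assessment} $(\alpha,\nu)$ pairs a policy $\alpha\in\Delta(A)$ with a belief $\nu\in\Delta(\Theta)$. It is \emph{pure} if $\alpha$ is a point mass $\delta_a$. Put
\[
\overline Q^\nu_a\coloneqq\sum_\theta\nu_\theta Q_{\theta a},\quad
m_{a\theta}\coloneqq\sum_zQ_{\theta a}(z)u_a(z),\quad
\ell_{a\theta}\coloneqq\sum_zP_a(z)\log Q_{\theta a}(z),
\]
and let $M_a(\nu)\coloneqq\sum_\theta\nu_\theta m_{a\theta}$, which is the mean of $u_a$ under $\overline Q^\nu_a$. The set $\BN(E)$ of \emph{Berk-Nash assessments} is defined by a \emph{choice condition} and a \emph{fitting condition}:
\[
\supp\alpha\subseteq\argmax_aM_a(\nu)
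\qquad\text{and}\qquad
\supp\nu\subseteq\argmax_\theta\sum_a\alpha_a\ell_{a\theta}.
\]

A \emph{rule} $F$ selects a set $F(E)$ of assessments in each problem. It is \emph{total} if this set is never empty. It has a \emph{closed graph} if, for fixed sets of actions, models, and outcomes, a limit of assessments selected in problems $E^k$ is selected in $E$ whenever $E^k$ converges to the problem $E$. (Since $E$ is a problem, its forecasts have full support.)

The axioms are Whitmeyer's, in his order.

\begin{axiom}[Randomization]\label{ax:RR}
Let $(\lambda_b)_{b\in B}$ be a finite family in $\Delta(A)$ that includes every $\delta_a$. Form a problem $\widehat E$ with action set $B$ as follows. The outcomes of $b$ are the pairs $(a,z)$ with $\lambda_b(a)>0$ and $z\in Z_a$. Such a pair has true probability $\lambda_b(a)P_a(z)$, has probability $\lambda_b(a)Q_{\theta a}(z)$ under model $\theta$, and pays $u_a(z)$. Then $(\widehat\alpha,\nu)\in F(\widehat E)$ if and only if $(\sum_b\widehat\alpha_b\lambda_b,\nu)\in F(E)$.
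\end{axiom}

\begin{axiom}[Irrelevant feedback]\label{ax:IF}
Form $\widehat E$ from $E$ by refining the experiment at each action $a$ through a map $\rho_a$ and paying $u_a\circ\rho_a$. If the refinement is neutral at every $a\in\supp\alpha$, then $(\alpha,\nu)\in F(\widehat E)$ if and only if $(\alpha,\nu)\in F(E)$.
\end{axiom}

Taking each $\rho_a$ bijective shows that the names of outcomes do not matter. Axiom~\ref{ax:RR} therefore lets us split an action into identical copies and merge them again.

\begin{axiom}[Payoff symmetry]\label{ax:PS}
For each action $b$, let $v_b=u_b\circ\sigma_b$, where $\sigma_b$ is a permutation of $Z_b$ that preserves $\overline Q^\nu_b$. Then $(\delta_a,\nu)\in F(u,P,Q)$ if and only if $(\delta_a,\nu)\in F(v,P,Q)$.
\end{axiom}

\begin{axiom}[Midpoint consistency]\label{ax:PC}
A pure assessment in $F(u,P,Q)\cap F(v,P,Q)$ is also in $F((u+v)/2,P,Q)$.
\end{axiom}

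\begin{axiom}[Separated payoffs]\label{ax:SP}
If $\max u_a<\min u_b$ for some action $b$, then no assessment $(\delta_a,\nu)$ is selected.
\end{axiom}

\begin{axiom}[Halving]\label{ax:HS}
A pure assessment in $F(u,P,Q)$ is also in $F(u/2,P,Q)$.
\end{axiom}

Any experiment $(P,Q)$ can be viewed as a problem with a single action that always pays zero. Let $C_F(P,Q)$ be the union of the supports of the beliefs that $F$ selects there. By Axioms~\ref{ax:RR} and~\ref{ax:IF}, the action's name is immaterial.

\begin{axiom}[Model-menu consistency]\label{ax:SM}
$C_F$ satisfies (i).
\end{axiom}

\begin{axiom}[Binary exact fit]\label{ax:EF}
$C_F$ satisfies (ii).
\end{axiom}

\begin{theorem}[Whitmeyer]\label{thm:main}
A rule $F$ is total, has a closed graph, and satisfies Axioms~\ref{ax:RR}--\ref{ax:EF} if and only if $F=\BN$.
\end{theorem}

\section{Proving Theorem~\ref{thm:main}}\label{sec:proof}

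One construction is used twice. Fix a problem $E$ and a belief $\nu$. For each action $b$, take a symmetric distribution $\pi_b$ on $Z_b\times Z_b$ with both marginals equal to $\overline Q^\nu_b$. To \emph{add a second draw} is to replace $Z_b$ by $\supp\pi_b$ and set
\[
\widehat P_b(z,z')\coloneqq P_b(z)\pi_b(z'\mid z),\qquad
\widehat Q_{\theta b}(z,z')\coloneqq Q_{\theta b}(z)\pi_b(z'\mid z).
\]
Payoffs can be read from either draw: $u^1_b(z,z')\coloneqq u_b(z)$ and $u^2_b(z,z')\coloneqq u_b(z')$.

\begin{lemma}\label{lem:draw}
If $F$ satisfies Axioms~\ref{ax:IF} and~\ref{ax:PS}, then $(\delta_a,\nu)$ belongs to all or none of the sets $F(E)$, $F(u^1,\widehat P,\widehat Q)$, and $F(u^2,\widehat P,\widehat Q)$.
\end{lemma}

\begin{proof}
The refinement through $(z,z')\mapsto z$ is neutral, so Axiom~\ref{ax:IF} links the first two sets. Under $\nu$, the pair $(z,z')$ has distribution $\pi_b$. Swapping its coordinates preserves $\pi_b$, so Axiom~\ref{ax:PS} links the last two.
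\end{proof}

The next three lemmas deliver the fitting condition, the choice condition, and the selection of every equilibrium. Their complete proofs are in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:fit}
Let $F$ be total, have a closed graph, and satisfy Axioms~\ref{ax:RR}, \ref{ax:IF}, and \ref{ax:HS}--\ref{ax:EF}. Then every pure assessment it selects meets the fitting condition.
\end{lemma}

\paragraph{Proof sketch.} Shrink the payoffs to zero, discard the unused actions, and apply Proposition~\ref{prop:fit} to $C_F$.

\begin{lemma}\label{lem:choice}
Let $F$ satisfy Axioms~\ref{ax:IF}--\ref{ax:SP}. Then every pure assessment it selects meets the choice condition.
\end{lemma}

\paragraph{Proof sketch.} Add a second draw that pays little when the first pays much, and average the two. Repeating this step squeezes each action's payoffs toward their mean until Axiom~\ref{ax:SP} applies.

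\begin{lemma}\label{lem:all}
Let $F$ be total, have a closed graph, and satisfy Axioms~\ref{ax:RR}--\ref{ax:PS}. If $F$ selects only Berk-Nash assessments, then it selects every pure Berk-Nash assessment.
\end{lemma}

\paragraph{Proof sketch.} Given an equilibrium $(\delta_a,\nu)$, pay on an independent second draw, so that $a$ is optimal under every model. Attach to $a$ a choice of small bets, one for each model. The decision maker bets on a model that she overweights most relative to $\nu$. The bet always loses, which counts against that model. So she can overweight no model at all.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First consider $\BN$. Its assessments are the mixed equilibria of the two-player game with payoff matrices $m$ and $\ell$. Every finite game has a mixed equilibrium \citep{nash1951}, so $\BN$ is total. Equilibrium is a system of weak inequalities that are continuous in $(E,\alpha,\nu)$, so the graph is closed.

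In Axiom~\ref{ax:RR}, the two policies have the same expected payoff, and the two problems have the same highest expected payoff. The expected log likelihoods differ by $\sum_b\widehat\alpha_b\sum_{a\in\supp\lambda_b}\lambda_b(a)\log\lambda_b(a)$, which is free of $\theta$. In Axiom~\ref{ax:IF}, $m$ is unchanged, and a neutral refinement at $a$ adds to $\ell_{a\theta}$ a number that is free of $\theta$. Axioms~\ref{ax:PS}--\ref{ax:HS} hold because $\ell$ does not involve $u$, while $M_b(\nu)$ is unchanged by $\sigma_b$, is linear in $u_b$, and lies between $\min u_b$ and $\max u_b$. Lastly, $C_{\BN}(P,Q)$ is the set of maximizers of $\sum_zP(z)\log Q_\theta(z)$. This gives Axiom~\ref{ax:SM}. It also gives Axiom~\ref{ax:EF}, where strict concavity of the logarithm yields $\sum_zP(z)\log(Q_\theta(z)/P(z))<0$.

Now let $F$ be total, have a closed graph, and satisfy the axioms. Any assessment $(\alpha,\nu)$ becomes pure once the lottery $\alpha$ is added as an action. By Axiom~\ref{ax:RR}, this affects neither whether $F$ selects it nor whether $\BN$ does. Hence each inclusion between $F$ and $\BN$ need only be checked on pure assessments. Lemmas~\ref{lem:fit} and~\ref{lem:choice} give $F\subseteq\BN$, and Lemma~\ref{lem:all} then gives $\BN\subseteq F$.
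\end{proof}

\section{Discussion}\label{sec:discussion}

\citet{whitmeyer2026} gives the only earlier proof that I know of. I keep his division into three lemmas, his reductions to pure assessments and to zero payoffs, and his routine check that $\BN$ satisfies the axioms. Two further ideas are his: splitting a root of a likelihood ratio into two exact-fit comparisons to build a chain of models, and forcing selection by perturbing copies of an action. The savings are in the constructions that carry out this plan.

For fitting, he builds a common refinement of experiments with proportional likelihoods, represents arbitrary log-likelihood vectors with a dummy outcome, finds the two comparisons by the intermediate value theorem, and treats a degenerate truth separately. Here the forecasts are explicit products, and none of these four steps is needed. For choice, one reflection replaces his rotations of a subdivided circle and the associated count. For the reverse inclusion, he alters every unused action to obtain a zero-sum game, calibrates a three-valued report to second order, and proves that the game has a unique saddle point. Here the unused actions are strictly dominated, and comparing two models determines the belief. Lemma~\ref{lem:all} does use Axiom~\ref{ax:PS}, which his corresponding lemma does not, but the theorem assumes that axiom anyway.

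\citet{brandlbrandt2024} and \citet{brandl2026} characterize Nash and correlated equilibrium by duplicating actions and averaging payoffs, and the present arguments belong to that tradition. The bets in Lemma~\ref{lem:all} are a form of matching pennies, a game that \citet{brandl2026} also uses as a building block.

Two of my tools are borrowed from other fields. Changing one factor of a product at a time is the hybrid argument of cryptography, usually traced to \citet{goldwasser1984}. Pairing a quantile with its reflection is the method of antithetic variates of \citet{hammersley1956}. I take the idea of averaging such pairs repeatedly, to shrink a payoff to its mean, from \citet[Theorem~1]{he2026}, who derive weak risk aversion from a preference for diversification. Lemma~\ref{lem:draw} makes that idea available under Whitmeyer's axioms.

\appendix

\section{Proof of the model-selection result (Proposition~\ref{prop:fit})}\label{app:fit}

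\begin{proof}
Suppose $\theta$ has lower expected log likelihood than $\phi$. By (i), it suffices to show that $C$ picks only $\phi$ when these are the only two models.

\medskip\noindent\emph{Step 1: factor the likelihood ratio.}
Let $r\coloneqq Q_\theta/Q_\phi$. At $x=0$, the function $x\mapsto\sum_zP(z)r(z)^x$ has value one and derivative $\sum_zP(z)\log r(z)<0$. So there are a positive integer $n$ and a number $\gamma\in(0,1)$ with $\sum_zP(z)r(z)^{1/n}=1-\gamma^2$. For $y=(z,s)$ in $Y\coloneqq(\supp P)\times\{-1,1\}$, define
\[
p(y)\coloneqq\frac{P(z)}2,\qquad
q(y)\coloneqq p(y)(1+\gamma s),\qquad
q'(y)\coloneqq p(y)(1-\gamma s)\frac{r(z)^{1/n}}{1-\gamma^2}.
\]
These are full-support distributions on $Y$. Both $q$ and $q'$ bias the sign $s$, so they differ from $p$. Also, $q(y)q'(y)=p(y)^2r(z)^{1/n}$. Let $k\coloneqq2n$, and let $q_1,\dots,q_k$ list $q$ and $q'$, each $n$ times. Then
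\begin{equation}\label{eq:factor}
Q_\phi(z)\,q_1(y)\cdots q_k(y)=Q_\theta(z)\,p(y)^k
\qquad\text{for every }y=(z,s)\in Y.
\end{equation}

\medskip\noindent\emph{Step 2: change one column at a time.}
On $Z\times Y^k$, let the truth $\widehat P$ be the distribution of $(z,y,\dots,y)$ when $y=(z,s)$ is drawn from $p$. Consider $k+1$ models with forecasts
\[
H_i\coloneqq Q_\phi\otimes q_1\otimes\dots\otimes q_i\otimes p^{\otimes(k-i)}
\qquad(0\le i\le k).
\]
Give model $0$ the name $\phi$ and model $k$ the name $\theta$.

The products $H_{i-1}$ and $H_i$ differ only in the $i$th copy of $Y$. Through the projection on that copy, $(\widehat P,(H_{i-1},H_i))$ is thus a neutral refinement of $(p,(p,q_i))$. By (ii) and (iii), model $i$ is not picked from this pair. By (i), it is not picked from the menu of all $k+1$ models. This holds for each $i\ge1$, so $C$ picks exactly model $0$ from that menu. Using (i) again,
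\[
C(\widehat P,(H_0,H_k))=\{\phi\}.
\]

\medskip\noindent\emph{Step 3: return to the original pair.}
By \eqref{eq:factor}, $H_k$ agrees with $G\coloneqq Q_\theta\otimes p^{\otimes k}$ on $\supp\widehat P$. Merging all points outside $\supp\widehat P$ into one therefore turns $(\widehat P,(H_0,H_k))$ and $(\widehat P,(H_0,G))$ into the same experiment. Both refine that experiment neutrally, since each point of $\supp\widehat P$ is alone in its fiber. Moreover, $H_0=Q_\phi\otimes p^{\otimes k}$, so $(\widehat P,(H_0,G))$ neutrally refines $(P,(Q_\phi,Q_\theta))$ through the projection on $Z$. By (iii),
\[
C(P,(Q_\phi,Q_\theta))=C(\widehat P,(H_0,G))=C(\widehat P,(H_0,H_k))=\{\phi\}.\qedhere
\]
\end{proof}

\section{Proofs of the three lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:fit}}

\begin{proof}
Let $(\delta_a,\nu)\in F(u,P,Q)$. By Axiom~\ref{ax:HS}, it is selected at payoffs $2^{-n}u$ for all $n$. By the closed graph, it is selected at payoff zero.

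Every experiment refines the experiment with a single outcome, and Axiom~\ref{ax:IF} does not require neutrality at unused actions. As payoffs are now zero, we may collapse each action $b\ne a$ to a single outcome and then refine it into a copy of $a$, with $(\delta_a,\nu)$ selected throughout. Merging the copies by Axiom~\ref{ax:RR} gives $\supp\nu\subseteq C_F(P_a,Q_a)$.

By totality, $C_F$ is a model-selection rule. It satisfies (i)--(iii) by Axioms~\ref{ax:SM}, \ref{ax:EF}, and~\ref{ax:IF}. Proposition~\ref{prop:fit} gives $\supp\nu\subseteq\argmax_\theta\ell_{a\theta}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:choice}}

\begin{proof}
Let $(\delta_a,\nu)\in F(E)$. For each action $b$, lay its outcomes along $[0,1]$ in order of increasing payoff, giving $z$ an interval of length $\overline Q^\nu_b(z)$. Let $z_b(t)$ be the outcome at $t$, so that $f_b\coloneqq u_b\circ z_b$ is nondecreasing. Add a second draw, taking $\pi_b$ to be the distribution of $(z_b(t),z_b(1-t))$ for uniform $t$. By Lemma~\ref{lem:draw} and Axiom~\ref{ax:PC}, $(\delta_a,\nu)$ is selected in the problem $((u^1+u^2)/2,\widehat P,\widehat Q)$.

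In this problem, $b$ still has mean payoff $M_b(\nu)$. Each of its payoffs equals $(f_b(t)+f_b(1-t))/2$ for some $t\le1/2$, and
\[
\frac{f_b(0)+f_b(1/2)}2\le\frac{f_b(t)+f_b(1-t)}2\le\frac{f_b(1/2)+f_b(1)}2.
\]
So the gap between the highest and lowest payoffs at $b$ is at most half of what it was.

Repeating the step, we obtain problems in which $(\delta_a,\nu)$ is selected and all payoffs at each action $b$ are as close as we like to $M_b(\nu)$. If $M_b(\nu)>M_a(\nu)$ for some $b$, this contradicts Axiom~\ref{ax:SP}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:all}}

\begin{proof}
Let $(\delta_a,\nu)\in\BN(E)$, and write $M_b\coloneqq M_b(\nu)$. Add a second draw with $\pi_b=\overline Q^\nu_b\otimes\overline Q^\nu_b$, and pay $u^2$. Every model now expects $M_b$ from action $b$, and all the $\ell_{a\theta}$ shift by the same constant. By Lemma~\ref{lem:draw}, we may therefore assume from the start that
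\begin{equation}\label{eq:agree}
m_{b\theta}=M_b\le M_a\quad\text{for all $b$ and $\theta$},
\qquad\text{and}\qquad
\supp\nu\subseteq\argmax_\theta\ell_{a\theta}.
\end{equation}

For $0\le\varepsilon<1/2$, form $E^\varepsilon$ by replacing $a$ with copies $a_j$, one for each $j\in\Theta$, and adding to each copy an observed coin toss. The toss is independent of the outcome $z$ under the truth and under every model. In truth the coin always lands tails. At $a_j$, model $j$ gives heads probability $1/2+\varepsilon$, all other models give it probability $1/2$, and the payoff is
\[
u_a(z)+\varepsilon\mathbf 1\{\text{heads}\}-\varepsilon^2\nu_j.
\]

Let $\varepsilon>0$, and use totality to choose $(\beta,\mu)\in F(E^\varepsilon)\subseteq\BN(E^\varepsilon)$. Under $\mu$, the expected payoff of $a_j$ is
\begin{equation}\label{eq:bet}
M_a+\varepsilon/2+\varepsilon^2(\mu_j-\nu_j).
\end{equation}
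This exceeds $M_a$, so by \eqref{eq:agree} the policy $\beta$ uses only copies of $a$. The expected log likelihood of model $j$ under $\beta$ is then
\begin{equation}\label{eq:loss}
\ell_{aj}-\log2+\beta_{a_j}\log(1-2\varepsilon).
\end{equation}

Suppose $\mu\ne\nu$. Choose $i$ with $\mu_i<\nu_i$ and $j$ with $\beta_{a_j}>0$. By \eqref{eq:bet}, a copy is used only if its index maximizes $\mu-\nu$, and that maximum is positive. Hence $\beta_{a_i}=0$ and $\mu_j>0$. Since $\nu_i>0$, \eqref{eq:agree} gives $\ell_{ai}\ge\ell_{aj}$. By \eqref{eq:loss}, model $i$ then fits strictly better than model $j$, which contradicts $\mu_j>0$. So $\mu=\nu$.

Thus, for each $\varepsilon\in(0,1/2)$, the rule selects in $E^\varepsilon$ the belief $\nu$ together with some policy on the copies of $a$. Let $\varepsilon\to0$ along a sequence on which these policies converge. By the closed graph, the same statement holds in $E^0$. There the coin does not affect payoffs and every model regards it as fair, so Axiom~\ref{ax:IF} removes it. Merging the copies by Axiom~\ref{ax:RR} gives $(\delta_a,\nu)\in F(E)$.
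\end{proof}

\end{document}
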